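\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\un}{\mathbf 1}
\newcommand{\pa}{\lhd}
\newcommand{\pmin}{p_*}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title{Sharp conditions of standardness for filtrations of finite-valued stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta_n$ be the largest gap between the conditional laws of the present of a finite-valued stationary process given two pasts that share their last $n$ letters. We determine exactly which bounds $\delta_n\le d_n$ force the natural filtration to be standard. For arbitrary kernels the condition is $\sum_k\prod_{n\le k}(1-d_n)=\infty$, which removes a factor $2$ from results of Ceillier and of Ceillier and Leuridan. For kernels bounded away from zero it is
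$\liminf\,(d_0+\dots+d_{n-1})/\log n\le1$. Necessity comes from explicit processes with trivial tail and non-standard filtration; some of them are Bernoulli, with $\delta_n\le(1+\varepsilon)/n$. Sufficiency comes from a zero--one law and a criterion on average influences, which also goes beyond the known summability condition.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Throughout, $X=(X_n)_{n\in\Z}$ is a stationary process with values in a finite set $A$ of $N\ge2$ letters. Its past at time $n$ is $X_n^\pa=(X_k)_{k\le n}$, its natural filtration is $\F^X_n=\sigma(X_n^\pa)$, and its tail is $\bigcap_n\F_n^X$. We work modulo null sets.

A filtration is \emph{immersed} in a larger one if its martingales remain martingales in the larger one. The filtration $\F^X$ is \emph{standard} if, on an enlarged probability space, it is immersed in the filtration of an i.i.d.\ sequence. A standard filtration has a trivial tail, and Vershik discovered that the converse fails \cite{V,ES}. Standardness is known to hold when the remote past has a small enough influence on the present. We find out how small this influence has to be.

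\subsection{Statement of the results}

\begin{notation}
As in \cite{C}, $A^\pa$ is the set of sequences $(x_i)_{i\le-1}$, pasts are identified with elements of $A^\pa$, $\xi_{i:j}=(\xi_i,\dots,\xi_j)$, and $xz$ is the past $x$ followed by the word $z$. Let $\mu$ be the law of $X_0^\pa$, and let $L(x,y)\le\infty$ be the length of the longest common suffix of $x$ and $y$.

We fix a regular version $p(\cdot|x)$, $x\in A^\pa$, of the law of $X_0$ given $X^\pa_{-1}$, and call it the \emph{kernel}. It is \emph{non-null} if $\pmin=\inf_{a,x}p(a|x)$ is positive. For $z\in A^n$, we write $p(\cdot|z)$ for the law of $X_0$ given $X_{-n:-1}=z$, chosen arbitrarily if this event is null. Finally, $\|u-u'\|=\frac12\sum_a|u(a)-u'(a)|$.
\end{notation}

\begin{definition}
The pointwise influence at distance $n$ is
\[
\delta_n=\sup\{\|p(\cdot|x)-p(\cdot|y)\|\ :\ L(x,y)\ge n\}.
\]
For a $[0,1]$-valued sequence $d=(d_n)_{n\ge0}$, we define a condition and a number:
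\[
\HH(d):\quad\sum_{k\ge0}\prod_{n=0}^k(1-d_n)=\infty,
\qquad\qquad
\Delta(d)=\liminf_{n\to\infty}\frac{d_0+\dots+d_{n-1}}{\log n}.
\]
\end{definition}

Note that $\HH(d)$ implies $\Delta(d)\le1$, and that $\Delta(d)=c$ when $d_n\sim c/n$.

Bressaud, Maass, Mart\'\i nez and San Mart\'\i n \cite{BMMS} proved standardness for $N=2$ under $\HH(\gamma)$, where $\gamma_n\ge\delta_n$ measures ratios of conditional probabilities. The perfect simulation of Comets, Fern\'andez and Ferrari \cite{CFF} gives it under $\HH$ for another sequence that dominates $\delta$. Ceillier \cite{C} proved it under $\HH(\delta)$ when $N=2$, and under $\HH(2\delta)$ and $2\delta_0<1$ for every $N$. Ceillier and Leuridan \cite{CL} weakened the latter hypothesis to $\HH(2\delta/(1+\delta))$. For $\delta_n\sim c/n$, the results of \cite{C,CL} stop at $c=1$ on two letters and at $c=1/2$ otherwise.

The factor $2$ comes from coupling all probabilities on $A$ at once, and \cite{C} shows that such couplings cannot do much better. Our first result is the simple observation that coupling two laws at a time is enough.

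\begin{theorem}\label{t1}
For every finite alphabet, $\HH(\delta)$ implies that $\F^X$ is standard.
\end{theorem}

The next two theorems are the main results. The first goes beyond $\HH(\delta)$ on every alphabet. Set
\[
c_2=2,\qquad c_N=1+\frac1{2N^2}\quad(N\ge3).
\]

\begin{theorem}\label{t2}
Assume that $\Delta(\delta)<c_N$.
\begin{enumerate}
\item[(1)] If the kernel is non-null, then $\F^X$ is standard.
\item[(2)] If $\delta_n=O(1/n)$ and the tail is trivial, then $\F^X$ is standard.
\end{enumerate}
\end{theorem}

For the converse, set
\[
C_2=32,\qquad C_N=(1-2/\sqrt N)^{-2}\quad(N\ge5).
\]

\begin{theorem}\label{t3}
Let $N\ne3$ be prime, and let $d$ be a non-increasing $[0,1]$-valued sequence with $\Delta(d)>C_N$. There is a stationary process on $N$ letters, with a non-null kernel, a trivial tail and $\delta_n\le d_n$ for all $n$, whose filtration is not standard. Moreover, $(\F^X_{bn})_{n\in\Z}$ is standard for some integer $b$.
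\end{theorem}

Since $c_N>1$ and $C_N\to1$, these results match.

\begin{corollary}\label{c4}
Let $d$ be a non-increasing $[0,1]$-valued sequence. Consider the finite-valued stationary processes such that $\delta_n\le d_n$ for all $n$.
\begin{enumerate}
\item[(a)] They all have a standard filtration if and only if $\HH(d)$ holds.
\item[(b)] Those with a non-null kernel all have a standard filtration if and only if $\Delta(d)\le1$.
\item[(c)] Suppose that $d_n=O(1/n)$. Those with a trivial tail all have a standard filtration if and only if $\Delta(d)\le1$.
\end{enumerate}
\end{corollary}

A non-null kernel with $\sum\delta_n^2<\infty$ has a unique stationary process, and this process is isomorphic to a Bernoulli shift (Johansson, \"Oberg and Pollicott \cite{JOP}). This applies to the examples of theorem~\ref{t3} when $d_n=O(1/n)$. Square summability is therefore far from sufficient for standardness. Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} obtained non-standard filtrations by a slight, non-stationary perturbation of an i.i.d.\ law. We know of no earlier stationary example with a non-null kernel and $\delta_n=O(1/n)$.

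Theorem~\ref{t2} is deduced from a criterion on average influences.

\begin{definition}\label{d2}
Let $X$, $X'$ and $Y$ be independent copies of the process. For $j\ge0$, set
\[
p_j=p(\cdot|X_0^\pa Y_{1:j}),\qquad p'_j=p(\cdot|X_0'^\pa Y_{1:j}),\qquad q_j=p(\cdot|Y_{1:j}),
\]
\[
R_n=\prod_{j=0}^{n-1}\frac{\min\big(p_j(Y_{j+1}),p'_j(Y_{j+1})\big)}{q_j(Y_{j+1})},
\]
\[
\eta_j=\E\|p_j-q_j\|,\qquad\bar\eta_j=\E\|p(\cdot|X^\pa_{-1})-p(\cdot|X_{-j:-1})\|.
\]
\end{definition}

The sequence $\eta$ is the average influence of \cite{C}, and $\eta_j\le\delta_j$. Ceillier proved standardness when $\sum\eta_j<\infty$ and $p(a|X^\pa_{-1})>0$ almost surely for every $a$ (the priming condition). This was extended to general state spaces in \cite{CL}.

\begin{theorem}\label{t5}
Assume that the tail is trivial and that, for some $\alpha<1$,
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\P[R_n\ge n^{-\alpha}]>0 .
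\end{equation}
Then $\F^X$ is standard. This fails if $\alpha<1$ is replaced by any fixed $\alpha>1$.
\end{theorem}

Every process covered by Ceillier's summability theorem satisfies these hypotheses (see section~\ref{s-cor}). We also obtain two simpler conditions.

\begin{corollary}\label{c6}
The filtration $\F^X$ is standard in each of the following cases.
\begin{enumerate}
\item[(1)] The kernel is non-null and $\Delta(\eta)=0$.
\item[(2)] The tail is trivial and $\sum\bar\eta_j<\infty$.
\end{enumerate}
\end{corollary}

Thus, for non-null kernels, $\eta_n=o(1/n)$ is sufficient. By theorem~\ref{t3}, $\eta_n=O(1/n)$ is not, even on two letters.

Unlike \cite{C,CL}, we do not construct a generating sequence of innovations. We also leave two questions open: the best constant for a fixed alphabet, which lies between $c_N$ and $C_N$, and whether corollary~\ref{c4}(c) holds without the assumption $d_n=O(1/n)$.

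Section~\ref{s2} introduces the couplings and proves theorem~\ref{t1}. Section~\ref{s3} proves the sufficient conditions in theorems~\ref{t5} and~\ref{t2} and corollary~\ref{c6}. Section~\ref{s4} contains the counterexamples. Two auxiliary lemmas are proved in section~\ref{s5}.

\section{Pointwise influence}\label{s2}

\subsection{Admissible couplings}

An \emph{admissible coupling} is a family $X^1,\dots,X^M$ of copies of $X$, adapted to a filtration $\G$, such that
\[
\P[X^i_{t+1}=a\mid\G_t]=p(a|X_t^{i\pa})\qquad\text{for all } i,\ t,\ a,
\]
and such that the $M$ pasts are independent at some deterministic time. For two copies, write $L_t=L(X_t^{1\pa},X_t^{2\pa})$, and set
\[
v_k=\sup\P[L_0\ge k],
\]
the supremum being over admissible couplings. By stationarity, time $0$ may be replaced by any other time.

We use Vershik's criterion in the form of I-cosiness \cite{ES}. It says that an essentially separable filtration is standard if and only if the following holds. For every finite-valued variable measurable at time $0$ and every $\varepsilon>0$, there are two copies of the filtration, immersed in a common one and independent at some time, in which the two copies of the variable differ with probability less than $\varepsilon$. Here such variables can be approximated by functions of finitely many letters, so
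\begin{equation}\label{crit}
\F^X\text{ is standard}\iff v_k=1\text{ for every }k.
\end{equation}

For $x,y\in A^\pa$ and $z\in A^n$, set
\[
m(x,y,z)=\prod_{j=1}^n\min\big(p(z_j|xz_{1:j-1}),\,p(z_j|yz_{1:j-1})\big),\qquad
s_n(x,y)=\sum_{z\in A^n}m(x,y,z).
\]
By induction on $n$, every admissible coupling satisfies
\begin{equation}\label{surv}
\P[X^1_{t+1:t+n}=X^2_{t+1:t+n}\mid\G_t]\le s_n(X_t^{1\pa},X_t^{2\pa}).
\end{equation}
Equality holds if the two copies are \emph{maximally coupled} as long as they agree. This means that, at each step, both produce the letter $a$ with the smaller of their two conditional probabilities of $a$.

\subsection{Proof of theorem \ref{t1}}

We use the comparison chain of \cite{BFG,BMMS,C}. Take two copies, independent up to time $0$ and maximally coupled afterwards. The coupling can be realised with i.i.d.\ uniform variables $V_t$ so that the letters at time $t+1$ differ exactly when
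\[
V_{t+1}<\|p(\cdot|X_t^{1\pa})-p(\cdot|X_t^{2\pa})\|.
\]
The right side is at most $\delta_{L_t}$. Set $\ell_0=0$, and let $\ell_{t+1}=\ell_t+1$ if $V_{t+1}\ge\delta_{\ell_t}$ and $\ell_{t+1}=0$ otherwise. As $\delta$ is non-increasing, $L_t\ge\ell_t$ by induction.

The return time of the Markov chain $(\ell_t)$ to $0$ exceeds $n$ with probability $\prod_{j<n}(1-\delta_j)$. Under $\HH(\delta)$ its mean is infinite, so $\P[\ell_t=0]\to0$. Therefore
\[
\P[L_t<k]\le\sum_{j<k}\P[\ell_{t-j}=0]\to0,
\]
and \eqref{crit} applies. \qed

\subsection{Triviality of the tail}

Write $S_n=\delta_0+\dots+\delta_{n-1}$. If two probabilities $u,u'$ on $A$ are bounded below by $\pmin>0$, then
\begin{equation}\label{KL}
\sum_au(a)\log\frac{u(a)}{u'(a)}\le\sum_a\frac{(u(a)-u'(a))^2}{u'(a)}\le\frac2{\pmin}\|u-u'\|^2 .
\end{equation}
The next lemma follows the idea of block couplings in \cite{JOP}.

\begin{lemma}\label{blocks}
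If the kernel is non-null and $\Delta(\delta)<\infty$, then $(\F^X_{bn})_{n\in\Z}$ is standard for $b$ large enough. In particular, the tail is trivial.
\end{lemma}

\begin{proof}
The filtration $(\F^X_{bn})$ is generated by the stationary process of consecutive blocks of $b$ letters. Let $\tilde\delta$ be the influence sequence of this process. Its kernel is non-null, so $\tilde\delta_0<1$. By \eqref{KL}, the chain rule for relative entropy and Pinsker's inequality,
\[
\tilde\delta_l\le\sqrt{b/\pmin}\;\delta_{lb}.
\]
Since $b\sum_{1\le l\le n/b}\delta_{lb}\le S_n$, we get $\Delta(\tilde\delta)\le\Delta(\delta)/\sqrt{b\pmin}$, which is less than $1$ for large $b$. Then $\tilde\delta_l\to0$, and for some $\alpha<1$ we have $\prod_{l<n}(1-\tilde\delta_l)\ge n^{-\alpha}$ for infinitely many $n$. These products are non-increasing in $n$, so $\HH(\tilde\delta)$ holds and theorem~\ref{t1} applies.
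\end{proof}

\section{Average influences}\label{s3}

The proof of theorem~\ref{t5} has three steps. We show that a positive lower bound on the $v_k$ suffices. We obtain such a bound by running several copies and always working on a well-placed pair. Finally, a positive definite kernel shows that such a pair can be found among a bounded number of copies.

\subsection{A zero--one law}

\begin{proposition}\label{zero}
If the tail is trivial and $\beta=\inf_kv_k$ is positive, then $\F^X$ is standard.
\end{proposition}

\begin{proof}
Fix $k$ and write $v=v_k$. Following Vershik, we iterate an optimal transport problem. Set $r_0(x,y)=\un_{\{L(x,y)\ge k\}}$ and
\[
r_{n+1}(x,y)=\max_\nu\sum_{a,a'}\nu(a,a')\,r_n(xa,ya'),
\]
where $\nu$ runs over the couplings of $p(\cdot|x)$ and $p(\cdot|y)$. A maximiser can be chosen measurably.

Let $\omega_t$ be the pair of pasts at time $t$ in an admissible coupling. Continuing the coupling after time $t$ with the maximisers shows that $\E\,r_n(\omega_t)\le v$. Backward induction gives $\P[L_0\ge k]\le\E\,r_n(\omega_{-n})$. Hence $v=\sup_n\iint r_n\,d\mu\,d\mu$.

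For $K\ge k$, define $r_n^K$ in the same way from the kernel $x\mapsto p(\cdot|x_{-K:-1})$. It depends only on the last $K$ letters of $x$ and $y$, and it equals $1$ when $L(x,y)\ge K$. Moving one marginal by $\varepsilon$ in total variation changes the maximum above by at most $\varepsilon$. By induction, $|r_n-r^K_n|(x,y)\le e_n(x)+e_n(y)$, where $e_0=0$ and
\[
e_{n+1}(x)=\|p(\cdot|x)-p(\cdot|x_{-K:-1})\|+\sum_ap(a|x)\,e_n(xa).
\]
By stationarity, $\int e_n\,d\mu=n\bar\eta_K$. So, for any pair $\omega$ of random pasts each with law $\mu$,
\begin{equation}\label{approx}
\E\,|r_n(\omega)-r_n^K(\omega)|\le2n\bar\eta_K .
\end{equation}
Moreover, $\bar\eta_K\to0$ by martingale convergence.

Given $\varepsilon>0$, choose successively:
\begin{itemize}
\item $n$ such that $\iint r_n\,d\mu\,d\mu\ge v-\varepsilon$;
\item $J\ge k$ such that $2n\bar\eta_J\le\varepsilon$;
\item $T\ge J$ such that the law of $X_{T-J+1:T}$ given $\F_0^X$ is at mean distance at most $\varepsilon$ from its unconditional law, which is possible because the tail is trivial;
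\item $K\ge k$ such that $2(n+T)\bar\eta_K\le\varepsilon$.
\end{itemize}
Take an admissible coupling in which $E=\{L_0\ge K\}$ has probability at least $\beta/2$. Modify it after time $0$ so that the two copies evolve independently given $\G_0$. By \eqref{approx},
\[
\E[r_{n+T}(\omega_0)\un_E]\ge\P[E]-\varepsilon .
\]
Since $r_{n+T}(\omega_0)\ge\E[r_n(\omega_T)\mid\G_0]$, we also have
\[
\E[r_{n+T}(\omega_0)\un_{E^c}]\ge\E[r_n^J(\omega_T)\un_{E^c}]-\varepsilon
\ge\P[E^c]\iint r_n^J\,d\mu\,d\mu-3\varepsilon\ge\P[E^c]\,v-5\varepsilon .
\]
Adding the two bounds gives $v\ge\P[E]+\P[E^c]\,v-6\varepsilon$, so $(1-v)\beta\le12\varepsilon$. Hence $v=1$.
\end{proof}

\subsection{Successive attempts}

\begin{lemma}\label{attempts}
Let $G\subset A^\pa$ be a Borel set, $n\ge1$, $\sigma>0$ and $2\le M_0\le M$. Assume that, for all $x^1,\dots,x^{M_0}$ in $G$, there are $i\ne j$ with $s_n(x^i,x^j)\ge\sigma$. Then, for every $k$,
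\[
\binom M2v_k\ \ge\ \frac{M\mu(G)-M_0+1}{M-M_0+1}-\frac{2k}{n\sigma}.
\]
\end{lemma}

\begin{proof}
We construct $M$ copies, independent up to time $0$. Call a time $t\ge0$ \emph{favourable} if at least $M_0$ of the $M$ pasts lie in $G$. The number of pasts in $G$ has mean $M\mu(G)$, whatever the coupling. So each time is favourable with probability at least
\[
\gamma=\frac{M\mu(G)-M_0+1}{M-M_0+1}.
\]

At each favourable time $\tau$ not occupied by an earlier attempt, begin an \emph{attempt}. Select the first pair of copies whose pasts satisfy $s_n\ge\sigma$, and couple them maximally. Stop at the first time $\tau+D$ at which their letters differ, or at $D=n$ if this comes first. The attempt occupies the times $\tau,\dots,\tau+D-1$. All other letters are drawn independently given the past, from their own conditional laws.

By the case of equality in \eqref{surv}, $\E[D\mid\G_\tau]\ge n\sigma$. The attempts begun before time $n$ occupy disjoint subsets of $[0,2n)$, so their expected number is at most $2/\sigma$.

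Every favourable time $t<n$ is occupied by one of these attempts. Unless $t$ is one of the first $k$ times of that attempt, the selected pair shares its last $k$ letters at time $t$. Hence the expected number of times $t\in[0,n)$ at which some pair shares its last $k$ letters is at least $n\gamma-2k/\sigma$. Each pair of copies is an admissible coupling, so this expectation is at most $n\binom M2v_k$.
\end{proof}

\subsection{Proof of standardness in theorem \ref{t5}}

There is $\beta>0$ such that $\P[R_n\ge n^{-\alpha}]\ge\beta$ for infinitely many $n$. Choose $\lambda>0$ so large that
\[
\alpha'=\alpha+\lambda^{-1}\log(8/\beta)<1,
\]
and put $b=\beta e^{-\lambda\alpha}$. Take one of these $n$, large enough that $\kappa=\lambda/\log n\le1$. With $\pi(z)=\P[X_{1:n}=z]$, define
\[
\Phi(x,y)=\sum_{z\,:\,\pi(z)>0}\pi(z)\Big(\frac{m(x,y,z)}{\pi(z)}\Big)^\kappa .
\]
For probabilities $\nu,\nu'$ on $A^\pa$, write $\Phi(\nu,\nu')=\iint\Phi\,d\nu\,d\nu'$. We need three properties of $\Phi$.

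First, Jensen's inequality gives $\Phi\le s_n^\kappa\le1$. Second, $\Phi(\mu,\mu)=\E R_n^\kappa\ge b$. Third, $\Phi$ is positive definite, because
\[
m(x,y,z)^\kappa=\int_{[0,1]^n}\psi(x,z,u)\,\psi(y,z,u)\,du,\qquad
\psi(x,z,u)=\prod_{j=1}^n\un_{\{u_j<p(z_j|xz_{1:j-1})^\kappa\}} .
\]

Let $G$ be the set of $x$ such that $\int\Phi(x,y)\,\mu(dy)\ge\Phi(\mu,\mu)/2$. As $\Phi\le1$, we have $\mu(G)\ge b/2$. Fix an integer $M_0\ge\max(2,8/b)$, and let $\nu$ be the empirical measure of $M_0$ points $x^i$ of $G$. By the Cauchy--Schwarz inequality,
\[
\Phi(\nu,\nu)\ge\frac{\Phi(\nu,\mu)^2}{\Phi(\mu,\mu)}\ge\frac b4 .
\]
The diagonal terms contribute at most $1/M_0\le b/8$. Hence $\Phi(x^i,x^j)\ge b/8$ for some $i\ne j$, and then
\[
s_n(x^i,x^j)\ge(b/8)^{1/\kappa}=n^{-\alpha'}.
\]

Fix $M\ge\max(M_0,4M_0/b)$. Lemma~\ref{attempts} gives
\[
\binom M2v_k\ge\frac b4-2kn^{\alpha'-1}.
\]
Neither $b$ nor $M$ depends on $n$ or $k$. Letting $n\to\infty$ gives $\inf_kv_k>0$, and proposition~\ref{zero} concludes the proof. \qed

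\subsection{Proof of corollary \ref{c6}}\label{s-cor}

(1) Set
\[
D_n(x)=\sum_{j<n}\E\log_+\frac{q_j(Y_{j+1})}{p(Y_{j+1}|xY_{1:j})}.
\]
Jensen's inequality gives $s_n(x,y)\ge\exp(-D_n(x)-D_n(y))$. Since $\log_+u\le(u-1)_+$, we have $\int D_n\,d\mu\le(\eta_0+\dots+\eta_{n-1})/\pmin$. Thus $G_n=\{D_n\le\frac13\log n\}$ has measure tending to $1$ along a subsequence. Lemma~\ref{attempts} with $M=M_0=2$ yields $v_k\ge2\mu(G_n)-1-2kn^{-1/3}$, so $v_k=1$.

(2) Let $W_n=\prod_{j<n}\min\big(1,p_j(Y_{j+1})/q_j(Y_{j+1})\big)$, and define $W_n'$ likewise from $p'_j$. Then $R_n\ge W_nW_n'$. Summing over the values of $Y_{1:n}$, we find
\[
\E W_n=\E\prod_{j<n}\min\Big(1,\frac{p(X_{j+1}|X_{1:j})}{p(X_{j+1}|X_j^\pa)}\Big).
\]
The factor of index $j$ on the right is almost surely positive and has mean $1-\bar\eta_j$. So the infinite product is almost surely positive, and $c=\inf_n\E W_n>0$. Given $Y$, the variables $W_n$ and $W_n'$ are i.i.d., whence $\E[W_nW_n']\ge c^2$. As $W_nW_n'\le1$, this gives $\P[R_n\ge c^2/2]\ge c^2/2$, and theorem~\ref{t5} applies. \qed

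\begin{remark}
The factor of index $j$ in $W_n$ itself has mean $1-\eta_j$, and it is almost surely positive under the priming condition. So the hypotheses of \cite[theorem 3]{C} imply that $\inf_nR_n>0$ almost surely. By that theorem, they also imply that the tail is trivial.
\end{remark}

\subsection{Proof of theorem \ref{t2}}

The gain over $\HH(\delta)$ has a geometric source: in finite dimension, the mean distance within a set is strictly smaller than its diameter. The following lemma is proved in section~\ref{s-disp}.

\begin{lemma}\label{disp}
Let $Q$ and $Q'$ be i.i.d.\ random probabilities on $A$, with values in a set of diameter at most $D$. Then $\E\|Q-Q'\|\le D/c_N$.
\end{lemma}

Theorem~\ref{t2} follows from theorem~\ref{t5}, lemma~\ref{blocks} and the next proposition.

\begin{proposition}\label{ptoa}
Assume that $\Delta(\delta)<\infty$, and that either the kernel is non-null or $\delta_n=O(1/n)$. Then \eqref{hyp} holds for every $\alpha>\Delta(\delta)/c_N$.
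\end{proposition}

\begin{proof}
We use the notation of definition~\ref{d2}, and let $n\to\infty$ along a sequence for which $S_n/\log n\to\Delta(\delta)$. Choose $\alpha_1>\Delta(\delta)/c_N$ and $\Lambda\ge2$ such that $\alpha_1\Lambda/(\Lambda-1)<\alpha$.

Since $q_j$ is an average of the laws $p(\cdot|xY_{1:j})$, it is within $\delta_j$ of $p_j$ and of $p_j'$. Call step $j$ \emph{light} if $q_j(Y_{j+1})\le\Lambda\delta_j$. Set
\[
Z_n=\prod_{j<n}\frac{p_j(Y_{j+1})}{q_j(Y_{j+1})},
\]
and define $Z_n'$ likewise. We first establish two facts.
\begin{enumerate}
\item[(i)] Almost surely, only finitely many steps are light.
\item[(ii)] There is an event $E\in\sigma(X_0^\pa,Y)$ of positive probability on which all the $Z_n$ are positive and $\log Z_n/\log n\to0$ in probability.
\end{enumerate}

\emph{The non-null case.} Here (i) holds because $\delta_j\to0$. By \eqref{KL},
\[
\E[-\log Z_n]\le\frac2{\pmin}\sum_{j<n}\delta_j^2=o(\log n),
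\]
while $\E\log_+Z_n\le\E Z_n\le1$. So (ii) holds with $E$ the whole space.

\emph{The case $\delta_j\le d_j:=C/(j+1)$.} Fix a letter $a$. Put $u=p(a|X^\pa_{-1})$ and $u_j=\E[u\mid X_{-j:-1}]$, so that $|u-u_j|\le d_j$. Then
\begin{equation}\label{light}
\sum_j\E[u_j\un_{\{u_j\le\Lambda d_j\}}]=\sum_j\E[u\un_{\{u_j\le\Lambda d_j\}}]
\le\E\Big[u\sum_j\un_{\{u\le(\Lambda+1)d_j\}}\Big]\le(\Lambda+1)C .
\end{equation}
Summing over $a$ shows that the number of light steps has finite mean, which proves (i).

Next, $(\sqrt u-\sqrt{u_j})^2$ is at most $u+u_j$ if $u_j\le2d_j$. Otherwise $u>d_j$, and it is at most $d_j^2/u$. Since $\sum_{j:\,d_j<u}d_j^2/u\le2C$, inequality \eqref{light} with $\Lambda=2$ gives
\begin{equation}\label{hell}
\sum_j\E(\sqrt u-\sqrt{u_j})^2\le8C .
\end{equation}

We now use the theorem of Kabanov, Liptser and Shiryaev \cite[VII.6]{S}. Let $\widetilde P$ and $P$ be probabilities on the $\sigma$-field generated by a filtration $(\mathcal A_j)$, and suppose that $\widetilde P$ has density $Z_j$ with respect to $P$ on each $\mathcal A_j$. The theorem states that $\widetilde P\ll P$ if
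\[
\sum_j\Big(1-\E_P\big[\sqrt{Z_{j+1}/Z_j}\,\big|\,\mathcal A_j\big]\Big)<\infty\qquad\widetilde P\text{-almost surely}.
\]
Take for $\widetilde P$ the law of $(X_0^\pa,X_1,X_2,\dots)$ and for $P$ the law of $(X_0^\pa,Y_1,Y_2,\dots)$. The general term of the series is $\frac12\sum_a(\sqrt{p_j(a)}-\sqrt{q_j(a)})^2$. By \eqref{hell} and stationarity, the series has finite mean under $\widetilde P$. So $Z_\infty=\lim Z_j$ has mean $1$, and (ii) holds with $E=\{Z_\infty>0\}$.

\emph{Conclusion.} Let $E'$ be the event defined like $E$ from $X'$, and let $\Omega_0=E\cap E'$. Then $\P[\Omega_0]=\E\big[\P[E\mid Y]^2\big]>0$. Conditionally on $Y$ and on $\Omega_0$, the pasts $X_0^\pa$ and $X_0'^\pa$ are i.i.d. Hence, by lemma~\ref{disp}, the sum $T_n=\sum_{j<n}\|p_j-p_j'\|$ satisfies $\E[T_n\mid\Omega_0]\le S_n/c_N$. By Markov's inequality,
\begin{equation}\label{markov}
\liminf\P[T_n\le\alpha_1\log n\mid\Omega_0]>0 .
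\end{equation}

On $\Omega_0$ we have
\[
-\log R_n=-\tfrac12\log(Z_nZ_n')+\sum_{j<n}\tfrac12\Big|\log\frac{p_j(Y_{j+1})}{p'_j(Y_{j+1})}\Big| .
\]
The first term is $o(\log n)$ in probability by (ii). By (i), the light steps contribute a finite total to the sum.

On the whole space, let $\xi_j$ be the term of index $j$ of the sum if step $j$ is not light, and $\xi_j=0$ otherwise. At a step that is not light, $p_j(Y_{j+1})$ and $p_j'(Y_{j+1})$ both exceed $(1-1/\Lambda)q_j(Y_{j+1})$, so
\[
\xi_j\le\frac\Lambda{\Lambda-1}\cdot\frac{|p_j(Y_{j+1})-p_j'(Y_{j+1})|}{2q_j(Y_{j+1})}\le1 .
\]
The mean of $\xi_j$ given $(X_0^\pa,X_0'^\pa,Y_{1:j})$ is therefore at most $\frac\Lambda{\Lambda-1}\|p_j-p_j'\|\le2\delta_j$. Thus $\sum_{j<n}\xi_j$ is at most $\frac\Lambda{\Lambda-1}T_n$ plus a centred martingale of variance at most $2S_n=O(\log n)$.

Altogether, $-\log R_n\le\frac\Lambda{\Lambda-1}T_n+o(\log n)$ in probability on $\Omega_0$. With \eqref{markov}, this proves \eqref{hyp}.
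\end{proof}

\section{Examples}\label{s4}

\subsection{First example: a renewal process}\label{s-ren}

This classical construction shows that theorem~\ref{t1} is optimal. Let $d$ be non-increasing and suppose that $\HH(d)$ fails. On $A=\{0,1\}$, set $p(1|x)=d_t$ if $x$ ends with a $1$ followed by $t$ zeros, and $p(1|x)=0$ if $x$ contains no $1$. Then $\delta_n\le d_n$.

The gap between consecutive ones exceeds $n$ with probability $\prod_{j<n}(1-d_j)$, so its mean is finite. Hence a stationary renewal process has kernel $p$. So does the process that is identically $0$. An equal mixture of the two has kernel $p$ and a non-trivial tail, so its filtration is not standard.

\subsection{Second example: hashing the past}

We now prove theorem~\ref{t3}. At every scale, the kernel slightly favours a letter computed from the past at that scale. This letter is an inner product of old letters with more recent ones, in the manner of universal hashing \cite{CW}. After a disagreement, the letters on which two copies agree serve as random coefficients, and they keep the two favoured letters apart.

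The following reduction is proved in section~\ref{s-red}.

\begin{lemma}\label{reduce}
Let $d$ be non-increasing and $[0,1]$-valued, let $0<c<\Delta(d)$, and let $\varepsilon>0$. There is a non-negative, non-increasing sequence $d'\le d$ with $d_0'\le\varepsilon$ and $c\le\Delta(d')<\infty$.
\end{lemma}

We may therefore assume that $d_0<1$ and
\begin{equation}\label{assume}
C_N<(1-d_0)^2\Delta(d)<\infty .
\end{equation}
In particular, $d_n>0$ and $d_n\to0$.

\paragraph{The kernel.}
Let $A$ be the field $\Z/N\Z$. Take $\rho=1/4$ if $N=2$, and $\rho=1-2/\sqrt N$ if $N\ge5$. For $k\ge0$, set
\[
w_k=d_0(1-\rho)\rho^k,\qquad n_k=\min\{n:d_n<d_0\rho^k\}.
\]
Let $k(n)$ be the least $k$ with $n_k>n$, and put $\hat d_n=\sum_{k\ge k(n)}w_k=d_0\rho^{k(n)}$. Then
\[
\rho d_n\le\hat d_n\le d_n .
\]
With $e_i=1$ for odd $i$ and $e_i=2$ for even $i$, define
\[
h_k(x)=\sum_{i=2}^{n_k}x_{-i}\,\big(x_{-\lfloor i/2\rfloor}\big)^{e_i}\in A,
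\qquad
p(a|x)=\frac{1-d_0}N+\sum_{k\ge0}w_k\un_{\{h_k(x)=a\}} .
\]

This kernel is non-null. Since $h_k$ depends only on the last $n_k$ letters, $\delta_n\le\hat d_n\le d_n$. The kernel is thus continuous on the compact space $A^\pa$, so it is the kernel of some stationary process $X$. By lemma~\ref{blocks}, the tail of $X$ is trivial and $(\F^X_{bn})$ is standard for large $b$. It remains to show that $\F^X$ is not.

\paragraph{One step.}
Fix two pasts with $x_{-1}\ne y_{-1}$. For $z\in A^t$, write
\[
H_t(z)=\|p(\cdot|xz)-p(\cdot|yz)\|,\qquad\sigma(t)=\lceil(t+1)/2\rceil .
\]

\begin{lemma}\label{onestep}
For each $t\ge1$, there is a function $\Gamma_t$ of $z_{1:\sigma(t)}$ such that $0\le\Gamma_t\le H_t\le d_0$ and the following holds. For any fixed $z_{1:\sigma(t)-1}$, the average of $\Gamma_t$ over $z_{\sigma(t)}\in A$ is at least $\gamma_t$, where
\[
\gamma_t=\rho^2d_t\quad\text{if }N\ge5,\qquad\quad
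\gamma_t=\tfrac1{16}\,d_t\,\un_{\{t\text{ even}\}}\quad\text{if }N=2 .
\]
\end{lemma}

\begin{proof}
Put $a_k=h_k(xz)$ and $b_k=h_k(yz)$. These letters coincide for $k<k(t)$. Let $k,l\ge k(t)$, so that $n_k,n_l\ge t+1$, and consider $a_k-b_l$.

The terms of index $i\le t$ involve only letters of $z$, and they cancel. In a term of index $i\ge t+1$, the first factor is a letter of $x$ or $y$. The second factor is a power of a letter at distance at least $\lfloor(t+1)/2\rfloor$ from the present. The letter at exactly this distance is $\zeta=z_{\sigma(t)}$. Hence $a_k-b_l$ depends on $z$ only through $z_{1:\sigma(t)}$.

If $t$ is even, $\zeta$ occurs only in the term $i=t+1$. If $t$ is odd, it occurs only in the terms $i=t+1$ and $i=t+2$. Therefore
\[
a_k-b_l=\begin{cases}(x_{-1}-y_{-1})\,\zeta+B&\text{if $t$ is even},\\
(x_{-1}-y_{-1})\,\zeta^2+B'\zeta+B&\text{if $t$ is odd},\end{cases}
\]
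where $B$ and $B'$ do not depend on $\zeta$. So $a_k=b_l$ for at most two values of $\zeta$, and for exactly one value when $t$ is even.

Suppose that $N\ge5$. The measures $\sum_{k\ge k(t)}w_k\un_{\{a_k=\cdot\}}$ and $\sum_{l\ge k(t)}w_l\un_{\{b_l=\cdot\}}$ both have mass $\hat d_t$, and $H_t$ equals $\hat d_t$ minus the mass of their minimum. Thus
\[
H_t\ge\Gamma_t:=\Big(\hat d_t-\sum_{k,l\ge k(t)}\min(w_k,w_l)\un_{\{a_k=b_l\}}\Big)_+ .
\]
Since
\[
\sum_{k,l\ge k(t)}\min(w_k,w_l)=\hat d_t\,\frac{1+\rho}{1-\rho}\le\frac{2\hat d_t}{1-\rho},
\]
the average of $\Gamma_t$ over $\zeta$ is at least $\hat d_t\big(1-\frac4{N(1-\rho)}\big)=\rho\hat d_t\ge\rho^2d_t$.

Suppose that $N=2$. Take $\Gamma_t=0$ for odd $t$. For even $t$ and $k=k(t)$,
\[
H_t\ge\Gamma_t:=\Big(w_k-\sum_{l>k}w_l\Big)\un_{\{a_k\ne b_k\}}=\frac{\hat d_t}2\,\un_{\{a_k\ne b_k\}} .
\]
The average of $\Gamma_t$ over $\zeta$ is $\hat d_t/4\ge d_t/16$.
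\end{proof}

\paragraph{Long agreements are rare.}
Draw $z_1,z_2,\dots$ successively, the law of $z_{t+1}$ given $z_{1:t}$ being proportional to $\min(p(\cdot|xz_{1:t}),p(\cdot|yz_{1:t}))$. Each letter then has conditional probability at least $(1-d_0)/N$, and
\[
s_n(x,y)=\E\prod_{t=0}^{n-1}(1-H_t)\le\E\exp\Big(-\sum_{t=1}^{n-1}\Gamma_t\Big).
\]
Let $I_j=\{1\le t<n:\sigma(t)=j\}$ and $U_j=\sum_{t\in I_j}\Gamma_t$. The set $I_j$ has at most two elements, so $U_j$ is a function of $z_{1:j}$ with values in $[0,2d_0]$. On this interval, $e^{-u}\le1-(1-d_0)u$. By lemma~\ref{onestep},
\[
\E[e^{-U_j}\mid z_{1:j-1}]\le1-(1-d_0)\,\E[U_j\mid z_{1:j-1}]\le\exp\Big(-(1-d_0)^2\sum_{t\in I_j}\gamma_t\Big).
\]
As $d$ is non-increasing, $\sum_{t=1}^{n-1}\gamma_t\ge(d_0+\dots+d_{n-1}-2)/C_N$ in both cases. Successive conditioning gives
\[
s_n^*:=\sup_{x_{-1}\ne y_{-1}}s_n(x,y)\le\exp\Big(-\frac{(1-d_0)^2}{C_N}\,(d_0+\dots+d_{n-1}-2)\Big).
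\]
By \eqref{assume}, there is $c>1$ such that $s_n^*\le n^{-c}$ for all large $n$.

\paragraph{End of the proof of theorem~\ref{t3}.}
Consider any admissible coupling of two copies of $X$. The kernel is non-null, so $\mu$ has no atoms. The pasts are independent at some time, hence $L_0<\infty$ almost surely. The event $\{L_0=n\}$ means that the copies differ at time $-n$ and agree at the $n$ following times. By \eqref{surv}, its probability is at most $s_n^*$. Therefore
\[
v_k\le\sum_{n\ge k}s_n^*\to0\qquad(k\to\infty),
\]
and $\F^X$ is not standard, by \eqref{crit}. \qed

\subsection{Sharpness}

\begin{proof}[Proof of corollary \ref{c4}]
Part (a) follows from theorem~\ref{t1} and section~\ref{s-ren}. In (b) and (c), if $\Delta(d)\le1$, then $\Delta(\delta)<c_N$ for every $N$, and theorem~\ref{t2} applies. If $\Delta(d)>1$, then $\Delta(d)>C_N$ for a large prime $N$, and theorem~\ref{t3} applies.
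\end{proof}

\begin{proof}[Proof of the last assertion of theorem \ref{t5}]
Let $\alpha>1$, and choose $c\in(1,\alpha)$. Theorem~\ref{t3} with $d_n=\min(1,c/(n+1))$ gives a process with a non-null kernel, a trivial tail, a non-standard filtration and $\Delta(\delta)\le c$. By proposition~\ref{ptoa}, this process satisfies \eqref{hyp}.
\end{proof}

\section{Proofs of auxiliary facts}\label{s5}

\subsection{Proof of lemma \ref{disp}}\label{s-disp}

We may assume that $D>0$. Write $\E\|Q-Q'\|=\theta D$. Each coordinate $Q(a)$ takes its values in an interval of length $D$. If $N=2$ and $F$ is the distribution function of one coordinate, then $\theta D=2\int F(1-F)\le D/2$.

In general, choose a letter $a$ such that $\E|Q(a)-Q'(a)|\ge2\theta D/N$, and let $q$ be a median of $Q(a)$. Let $g\in\{-1,1\}$ be the sign of $Q(a)-q$, with ties broken at random so that $\E g=0$. Then
\[
\E[gQ(a)]=\E|Q(a)-q|\ge\theta D/N .
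\]
Let $(Q',g')$ be an independent copy of $(Q,g)$. We have $\|Q-Q'\|\le D$ and
\[
\|Q-Q'\|=\frac12\sum_{b\in A}\int_0^1\big|\un_{\{Q(b)>u\}}-\un_{\{Q'(b)>u\}}\big|\,du .
\]
Using $\E g=0$, we obtain
\[
(1-\theta)D\ge\E\big[gg'(D-\|Q-Q'\|)\big]=\sum_{b\in A}\int_0^1\big(\E[g\un_{\{Q(b)>u\}}]\big)^2du .
\]
The function $u\mapsto\E[g\un_{\{Q(a)>u\}}]$ vanishes outside an interval of length $D$, and its integral over $[0,1]$ is $\E[gQ(a)]$. By the Cauchy--Schwarz inequality, the right side is at least $\theta^2D/N^2$. So $1-\theta\ge\theta^2/N^2$. Either $\theta\le1/2$, or $1/\theta\ge1+\theta/N^2\ge1+1/(2N^2)$. In both cases $\theta\le1/c_N$ for $N\ge3$. \qed

\subsection{Proof of lemma \ref{reduce}}\label{s-red}

The sequence $\min(d,\varepsilon)$ either coincides with $d$ eventually or is bounded away from $0$. So there is $n_0\ge2$ such that it satisfies the constraints
\[
d'_0+\dots+d'_{n-1}\ge c\log n\qquad(n\ge n_0).
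\]
The non-negative, non-increasing sequences $d'\le\min(d,\varepsilon)$ satisfying these constraints form a non-empty compact set for the product topology. Choose one that minimises $\sum_n2^{-n}d_n'$. Its terms are positive, and $\Delta(d')\ge c$.

If $\Delta(d')$ were infinite, there would be $n_1$ such that $d'_0+\dots+d'_{n-1}\ge2c\log n$ for all $n\ge n_1$. Halving the terms of index at least $n_1$ would preserve all the constraints, contradicting minimality. \qed

\end{document}
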